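\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{claim}{Conjecture}

\begin{document}

\title{The Sendov radius of high degree polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r_n(a)$ be the largest possible distance from a zero $a\in(0,1)$ to the nearest critical point, among polynomials of degree $n$ with all zeros in the closed unit disk. Sendov's conjecture, now a theorem, is the bound $r_n(a)\le1$. We prove that $r_n(a)$ converges as $n\to\infty$, and identify the limit $\rho(a)$ as the value of an extremal problem for logarithmic potentials. We also find an explicit function $R(a)$ which, for every $a$, is the sharp asymptotic radius for polynomials without exponentially small critical values. For $a\ge0.99$ we have $\rho(a)=R(a)$. Near the origin the two functions differ, and $\rho(a)-(1-a)$ has the exact order $a/\log^2(1/a)$.
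\end{abstract}

\maketitle

\section{Introduction}

Sendov proposed the following statement in 1958.

\begin{claim}
If a polynomial $P$ of degree $n\ge2$ has all its zeros in the closed unit disk and $P(a)=0$, then the distance $d(P,a)$ from $a$ to the nearest zero of $P'$ is at most $1$.
\end{claim}

Brown and Xiang \cite{BX} proved it for $n\le8$. D\'egot \cite{De} proved it for fixed $0<a<1$ and large $n$, and Tao \cite{Ta1} made the threshold independent of $a$. Mazur \cite{Maz} settled all degrees in 2026; see \cite{Ta2}. The quadratic Tang--Zhang inequality \cite{Zh1}, Borcea's quadratic conjecture \cite{BF,Zh2} and Schmeisser's conjecture \cite{Zh3} followed.

These theorems do not say how far the nearest critical point can really be from a given zero. For $0\le a\le1$, let $\mathcal S_n(a)$ be the set of polynomials of degree $n$ that vanish at $a$ and have all their zeros in the closed unit disk. The \emph{Sendov radius} is
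\[
r_n(a)=\max_{P\in\mathcal S_n(a)}d(P,a).
\]
It is known for $n\le3$, and at the endpoints: $r_n(1)=1$ and $r_n(0)=n^{-1/(n-1)}$ (see \cite{Mi2} for references). Miller \cite{Mi1} expanded it at $a=1$ for each fixed $n$. He conjectured that $r_n(a)\le1-ca(1-a)$, and his computations suggested $c\approx0.233$, approached in high degree \cite{Mi2}. The existence of some $c>0$ is proved in \cite{PA}. As far as we know, the asymptotic value of $r_n(a)$ was not known for any $0<a<1$, nor was it known to exist.

We prove that $\rho(a)=\lim r_n(a)$ exists for every $0<a<1$, and characterize it by an extremal problem for measures (Definition \ref{def:adm}). Near the unit circle we solve this problem. Take the triangle with sides $a,r,1$ and opposite angles $\alpha,\beta,\delta$, and put
\begin{equation}\label{eq:J}
J(a,r)=\int_0^\infty\left(\frac{\cosh \delta u\,\cosh(\pi-\beta)u}{\cosh(\pi-\alpha)u}-\cosh(\pi-2\delta)u\right)\frac{du}{u\sinh\pi u}.
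\end{equation}
The equation $J(a,r)=0$ has a unique root $r=R(a)$ with $\max(a,1-a)<r<1$. We show that $\rho(a)=R(a)$ for $a\ge0.99$. For every $a$, the radius $R(a)$ is asymptotically attained, and it can be exceeded by a fixed amount only when some critical value is exponentially small. For small $a$ it is indeed exceeded. Theorem \ref{main} collects these results.

The starting point is D\'egot's observation that $P$ is almost constant where $P'$ is exponentially small. Limit measures and balayage were brought to the problem by Tao \cite{Ta1}, and Totik \cite{To} studied the relation between the limit distributions of zeros and critical points. The distributions do not by themselves control $d(P,a)$, which a single critical point can change. We determine exactly when all stray critical points can be removed from a disk.

\section{Background}

We write $\D$ for the open unit disk and $D(a,r)$ for open disks. The potential of a compactly supported measure is $U^\mu(z)=\int\log|z-\zeta|\,d\mu(\zeta)$. We use standard potential theory \cite{Ra}. If probability measures $\mu_n$ on $\overline\D$ converge weakly to $\mu$, then $U^{\mu_n}\to U^\mu$ in $L^1_{\rm loc}$, and locally uniformly away from the supports. Moreover,
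\begin{equation}\label{eq:desc}
\limsup_n\max_EU^{\mu_n}\le\max_EU^\mu\qquad\text{for compact }E.
\end{equation}
If $\mu$ has compact support in a Jordan domain or ring $G$, its balayage onto $\partial G$ has support $\partial G$. The potential of the balayage exceeds $U^\mu$ in $G$ and equals $U^\mu$ elsewhere.

For $P\in\mathcal S_n(a)$ and $|z|\ge1$, the partial fractions of $P'/P$ give
\begin{equation}\label{eq:ext}
(|z|-1)|P'(z)|\le n|P(z)|\le2|z||P'(z)|.
\end{equation}

\begin{theorem}[Smale \cite{Sm}]\label{smale}
If $\deg P\ge2$ and $P'(z)\ne0$, some critical point $\zeta$ satisfies $|P(\zeta)-P(z)|\le4|\zeta-z||P'(z)|$.
\end{theorem}

We need two classical integrals. First,
\begin{equation}\label{eq:cos}
\log\cos\frac\xi2=-\int_0^\infty\frac{\cosh\xi u-1}{u\sinh\pi u}\,du\qquad(|\Re\xi|<\pi).
\end{equation}
Second, for $0\le B<\omega$ and $\lambda=\pi/(2\omega)$, the function $\cosh Bu/\cosh\omega u$ is the Fourier transform of the probability density
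\begin{equation}\label{eq:dens}
p_B(t)=\frac1\omega\,\frac{\cos\lambda B\,\cosh\lambda t}{\cosh2\lambda t+\cos2\lambda B}.
\end{equation}

\section{Notations}

Throughout, $0<a<1$. Given a probability measure $\mu$, we write $U=U^\mu$ and
\[
h'(z)=\int\frac{d\mu(\zeta)}{z-\zeta}.
\]
Off the support, $U$ is locally the real part of a primitive $h$ of $h'$. A \emph{saddle} is a zero of $h'$. A \emph{valley of level $c$} is a component of the open set $\{U<c\}$. A \emph{lake} is a valley contained in $\D$. On the boundary of a valley of level $c$ we have $U\ge c$.

\begin{definition}\label{def:adm}
A number $r>0$ is \emph{admissible} if there are a probability measure $\mu$ on $\overline\D\setminus D(a,r)$ and a union $W$ of lakes such that $a\in\partial W$ and every saddle in $D(a,r)$ belongs to $\overline W$. We denote by $\rho(a)$ the supremum of the admissible numbers.
\end{definition}

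The condition $a\in\partial W$ forces $U$ to be nonconstant on $D(a,r)$. Near any $s\in D(a,r)$ we then have $U=U(s)+\Re w^k$ in a conformal coordinate $w$, with $k\ge1$. The $k$ sectors where $\Re w^k<0$ are the \emph{low sectors} at $s$. The $k$ rays where $w^k>0$ are the \emph{ridges}.

Suppose now that $\max(a,1-a)<r<1+a$. The circles $\partial\D$ and $\partial D(a,r)$ meet at $e^{\pm i\beta}$, and the triangle $0,a,e^{i\beta}$ is the one used in \eqref{eq:J}. Its smallest angle is $\alpha$. Put
\[
\gamma=\alpha+\beta,\qquad\omega=\pi-\alpha,\qquad\lambda=\frac{\pi}{2\omega}.
\]
We denote by $[x,\theta]$ the point
\[
z=\frac{e^{i\beta}-w}{1-e^{i\beta}w},\qquad w=xe^{i\theta},
\]
and by $C_\theta$ the circular arc $\{[x,\theta]:0\le x\le\infty\}$. The crescent $K=\overline\D\setminus D(a,r)$ is given by $0\le\theta\le\alpha$. The unit circle is $C_0\cup C_\pi$, and $C_\alpha\subset\partial D(a,r)$. Complex conjugation replaces $x$ by $1/x$. Since $\infty=[1,-\beta]$ and $a=[1,\alpha+\gamma]$, invariance of the cross ratio gives, for $z=[x,\theta]$ and $\zeta=[y,\varphi]$,
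\begin{equation}\label{eq:cross}
\frac{|z-\zeta|}{|a-\zeta|}=\frac{|x-ye^{i(\varphi-\theta)}|}{|x-e^{i(\beta+\theta)}|}\cdot\frac{2\sin\gamma}{|y-e^{i(\gamma+\alpha-\varphi)}|}.
\end{equation}
Let $L(x,y)$ be the logarithm of \eqref{eq:cross} for $\theta=0$ and $\varphi=\alpha$.

\section{Lemmas}

The five lemmas of this section are proved in Section \ref{proofs}. In the first three, $U$, valleys and lakes refer to a measure on $\overline\D\setminus D(a,r)$.

\begin{lemma}\label{shore}
Let $r,\mu,W$ be as in Definition \ref{def:adm}, and let $s\in D(a,r)\cap\overline W$. Then $W$ contains a lake of level $U(s)$ with $s$ on its boundary. No valley of level $U(s)$ contains two low sectors at $s$.
\end{lemma}

The next lemma is a limit form of the reflection inequalities used in \cite{De,Maz,Zh3}.

\begin{lemma}\label{polar}
Let $\Omega$ be a lake of level $c=U(a)$ with $a\in\partial\Omega$, and let $H(z)=\int\log|1-\bar z\zeta|\,d\mu(\zeta)$.
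\begin{enumerate}
\item[(a)] We have $H\ge c$ on $\overline\Omega\cap\D$. If equality holds at one such point, $H$ is constant on $\D$.
\item[(b)] Suppose $a^2+r^2>1$ and put $m=r^2\Re h'(a)$. For real $t\in\overline\Omega\cap\D$,
\begin{equation}\label{eq:polar}
2t(1-at)m\ge r^2(1-t^2)-(1-at)^2.
\end{equation}
In particular $m\ge(a^2+r^2-1)/(2a)$. The lake contains a disk of radius at least $m$, and the segment $(a-2m,a)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{model}
Let $r$ be admissible and $\eps>0$ small. There are a disk $D'=D(a,r')$ with $r'>r-\eps$, a finitely supported probability measure on $D(0,1+2\eps)\setminus\overline{D'}$, and piecewise smooth cycles $\Gamma_0,\dots,\Gamma_\ell$ in $D(0,1+2\eps)$ that avoid its atoms, with the following properties. Here $U$ and $h$ refer to the new measure, and $c_0,\dots,c_\ell$ are real numbers.
\begin{enumerate}
\item[(a)] The zeros of $h'$ in $\overline{D'}$ are simple and form a set $\Sigma\subset D'\cap\bigcup_j\Gamma_j$.
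\item[(b)] We have $U>c_j$ on $\Gamma_j\setminus\Sigma$. If $s\in\Gamma_j\cap\Sigma$, then $U(s)=c_j$, and $\Gamma_j$ passes once through $s$, smoothly, with a tangent vector $v$ such that $\Re(h''(s)v^2)>0$.
\item[(c)] Some closed disk $B_0\subset D(a,\eps)$ misses all the cycles. On it, $\Gamma_0$ has winding number $1$, the other cycles have winding number $0$, and $U-c_0$ takes both signs.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{cres}
Let $\max(a,1-a)<r<1+a$.
\begin{enumerate}
\item[(a)] If $z=[x,\theta]\in K$ with $0<x<\infty$, and $\zeta=[y,\varphi]\in K\setminus C_\alpha$, then $\log(|z-\zeta|/|a-\zeta|)<L(x,y)$.
\item[(b)] Let $\nu$ be the probability measure on $(0,\infty)$ under which $\log x$ has density $p_\delta$. Then $\int L(x,y)\,d\nu(x)=J(a,r)$ for every $y>0$.
\item[(c)] Let $\mu_0$ be the probability measure on $C_\alpha$ under which $\log y$ has density $p_{\pi-\beta}$. Its potential is continuous, and $U-U(a)\ge J(a,r)$ on the unit circle, with equality on $C_0$.
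\item[(d)] The function $J(a,\cdot)$ is strictly decreasing and has a zero $R(a)<1$. As $a\to0$, $R(a)=1-a+O(a^2)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{tail}
Let $0.99\le a<r\le1$ and $0<g\le1/8$. There is $T\in(g,1/2]$ such that the point $z=[g,\alpha/2]$ satisfies, for all $\zeta=[y,\varphi]\in K\setminus C_\alpha$,
\[
\log\frac{|z-\zeta|}{|a-\zeta|}\le\frac1{\nu(0,T)}\int_0^TL(x,y)\,d\nu(x).
\]
\end{lemma}

\section{Upper Estimation of $r_n(a)$}

\begin{theorem}\label{upper}
Suppose that $P_n\in\mathcal S_n(a)$ and $d(P_n,a)\to r>1-a$ along a sequence of degrees tending to infinity. Then $r$ is admissible.
\end{theorem}

\begin{proof}
Take $P_n$ monic. Along a subsequence, the normalized counting measures of the critical points and of the zeros converge. Let $U$ and $V$ be the potentials of the respective limits. The first limit $\mu$ is carried by $\overline\D\setminus D(a,r)$. Since $D(a,r)$ meets the exterior of $\D$, the function $U$ is nonconstant on $D(a,r)$.

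Let $\Omega$ be a valley of level $c$ and $z_0\in\Omega$. Apply \eqref{eq:desc} and integrate $P_n'$ along paths in $\Omega$. For each compact $E\subset\Omega$ we obtain $c'<c$ with
\[
P_n=P_n(z_0)+O(e^{nc'})\quad\text{on }E.
\]
Call $\Omega$ \emph{wet} if $\liminf n^{-1}\log|P_n(z_0)|\ge c$. This does not depend on $z_0$. A compact subset of a wet valley contains no zero of $P_n$ for large $n$. On a valley that is not wet, $V<c$. By \eqref{eq:ext}, $n^{-1}\log|P_n(z)|\to U(z)$ for $|z|>1$, so every wet valley is a lake. Let $W$ be the union of the wet valleys. Then $a\notin W$.

Let $s\in D(a,r)\setminus\overline W$. It remains to show that $s$ is neither $a$ nor a saddle. No valley through a point near $s$ is wet, so $V\le U$ near $s$. Take $z_1$ near $s$ with $h'(z_1)\ne0$, and a small vector $v$ with $\Re(vh'(z_1))<0$. For $z$ close to $z_1$,
\[
\frac{nP_n(z)}{P_n'(z)}=\frac{nP_n(z+v)}{P_n'(z)}-nv\int_0^1\frac{P_n'(z+tv)}{P_n'(z)}\,dt.
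\]
The first term on the right tends to zero by \eqref{eq:desc}, because $V(z_1+v)\le U(z_1+v)<U(z_1)$. Since $P_n''/(nP_n')\to h'$ locally uniformly, the second term, with its sign, tends uniformly to $1/h'(z)$.

Thus $nP_n/P_n'\to1/h'$ uniformly on a small circle about $s$. These functions are holomorphic inside the circle, so they converge there too. Hence $1/h'$ has no pole at $s$. Also $P_n(s)\ne0$ for large $n$, so $s\ne a$.
\end{proof}

\begin{theorem}\label{nearone}
Every admissible number is less than $1$. If $a\ge0.99$, then $\rho(a)\le R(a)$.
\end{theorem}

\begin{proof}
Let $\mu$ belong to an admissible number $r_0$. By Lemma \ref{shore} there is a lake $\Omega$ of level $c=U(a)$ with $a\in\partial\Omega$.

If $r_0\ge1$, Lemma \ref{polar}(b) with $r=1$ gives $0\in\overline\Omega$. As $H(0)=0\le c$, the function $H$ vanishes identically on $\D$. So $U=\log|z|$ outside $\overline\D$, and by analytic continuation on $D(a,1)\setminus\{0\}$. This is impossible, since $U$ is harmonic at $0$.

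Now let $a\ge0.99$, put $r=R(a)$, and suppose $r_0>r$. Then $\mu$ has compact support in $K\setminus C_\alpha$. Lemma \ref{polar}(b) first gives $m\ge0.48$, so that $1/2\in\Omega$. Then \eqref{eq:polar} with $t=1/2$ gives $m\ge0.95$. A disk of radius at least $0.95$ inside $\D$ contains $D(0,0.9)$. Hence $D(0,0.9)\subset\Omega$.

Since $0.99\le a<r\le1$, we have $\alpha\le\beta\le\delta$ and $\cos\alpha\le1-a^2/2\le0.51$. Therefore
\begin{equation}\label{eq:angles}
59^\circ\le\alpha\le60^\circ,\qquad59^\circ\le\beta\le90^\circ-\alpha/2,\qquad\delta\le62^\circ.
\end{equation}
For $z=[x,\alpha/2]$ with $1/8\le x\le8$, it follows that
\[
1-|z|^2=\frac{4x\sin\beta\sin(\alpha/2)}{1+x^2-2x\cos(\beta+\alpha/2)}\ge4\cdot0.857\cdot0.492\cdot\frac8{65}>0.19.
\]
These points lie in $\Omega$. Let $(g_1,g_2)\supset[1/8,8]$ be the corresponding component of $\{x>0:[x,\alpha/2]\in\Omega\}$.

Put $M(x)=\int L(x,y)\,d\mu(\zeta)$, where $\zeta=[y,\varphi]$. By Lemma \ref{cres}(b),
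\begin{equation}\label{eq:M}
\int M\,d\nu=J(a,r)=0.
\end{equation}
For $g_1<x<g_2$, the arc $\{[x,\theta]:0\le\theta\le\alpha/2\}$ joins $\Omega$ to the unit circle. It therefore contains a point where $U\ge U(a)$, and Lemma \ref{cres}(a) gives $M(x)>0$.

If $g_1>0$, then $[g_1,\alpha/2]\in\partial\Omega$. Lemma \ref{tail} gives $T_1\in(g_1,1/2]$ with $\int_0^{T_1}M\,d\nu\ge0$. If $g_1=0$, put $T_1=0$. By symmetry there is $T_2\in[2,g_2]$ with $\int_{T_2}^\infty M\,d\nu\ge0$. Since $M>0$ on $(T_1,T_2)$, this contradicts \eqref{eq:M}.
\end{proof}

The next estimate holds in every degree.

\begin{theorem}\label{values}
If $P\in\mathcal S_n(a)$ and $d(P,a)>r>\max(a,1-a)$, then
\[
\min_{P'(\zeta)=0}|P(\zeta)|\le9\,|P'(a)|\,e^{(n-1)J(a,r)}.
\]
\end{theorem}

\begin{proof}
The critical points lie in $K\setminus C_\alpha$. Summing Lemma \ref{cres}(a),(b) over them, we find $z\in C_0$ with $|P'(z)|\le|P'(a)|e^{(n-1)J(a,r)}$. By \eqref{eq:ext}, $|P(z)|\le|P'(z)|$. If $P'(z)=0$, take $\zeta=z$. Otherwise apply Theorem \ref{smale}.
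\end{proof}

\begin{theorem}\label{smallup}
For small $a$ we have $\rho(a)\le1-a+Ca/\log^2(1/a)$, with $C$ absolute.
\end{theorem}

\begin{proof}
Let $r>1-a$ be admissible, with $\mu,\Omega,c$ as in the proof of Theorem \ref{nearone}. The measure is carried by $1-2a\le|\zeta|\le1$, so $H-U=O(a)$ on $|z|\le1/2$. By Lemma \ref{polar}(a), $U-c=O(a)$ on the part of $\Omega$ in this disk.

Take the primitive $h$ with $h(a)=0$. It is $O(1)$ on $|z|\le3/4$. Lifting the negative real axis by $h$ gives a path in $\Omega\cup\{a\}$ from $a$ to the circle $|z|=1/2$. On this path $h=U-c=O(a)$. Beurling's projection theorem and the two constants theorem now give $h=O(a^\kappa)$ on $|z|\le1/2$, with an absolute $\kappa\in(0,1)$.

By Cauchy's inequalities, $\int\zeta^{-k}d\mu=O(k2^ka^\kappa)$. So the first $\lfloor\kappa\log(1/a)\rfloor$ Fourier coefficients of the distribution of $\arg\zeta$ are $O(a^{\kappa/4})$. By the Erd\H os--Tur\'an inequality, this distribution has discrepancy $O(1/\log(1/a))$. It gives no mass to $(-\beta,\beta)$, whence $\beta=O(1/\log(1/a))$. Finally,
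\begin{equation}\label{eq:rbeta}
r^2=(1-a)^2+4a\sin^2(\beta/2),
\end{equation}
which gives the bound.
\end{proof}

\section{Lower Estimation of $r_n(a)$}

We use the following normalization twice. Suppose that $P$ has its zeros in $D(0,1+3\eps)$, a zero $a'$ with $|a'-a|\le\eps$, and no critical point in $D(a,r-\eps)$. The map $z\mapsto a+t(z-a')$, with $t=(1-a)/(1-a+4\eps)$, sends the zeros into $\overline\D$ and $a'$ to $a$. Hence
\begin{equation}\label{eq:norm}
r_{\deg P}(a)\ge\frac{(1-a)(r-2\eps)}{1-a+4\eps}.
\end{equation}

\begin{theorem}\label{lower}
We have $\liminf r_n(a)\ge\rho(a)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{model} to an admissible $r$, and write the measure obtained as $\sum m_i\delta_{\zeta_i}$. Put
\[
F_n(z)=\prod_i(z-\zeta_i)^{k_i},\qquad k_i=nm_i+O(1),\qquad\sum_i k_i=n.
\]
It suffices to obtain \eqref{eq:norm} along a subsequence of any given sequence of degrees. We may thus assume that the numbers $k_i-nm_i$ converge, and that $F_n(s)e^{-nU(s)}$ has a nonzero limit for each $s\in\Sigma$.

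Consider on $\Gamma_j$ the complex measures $\sqrt n\,e^{nc_j}\,dt/(2\pi iF_n(t))$. By Lemma \ref{model}(b) and Laplace's method, they have bounded variation and converge weakly to $\sum_{s\in\Gamma_j\cap\Sigma}b_{j,s}\delta_s$, with every $b_{j,s}\ne0$. Each $s\in\Sigma$ lies on some cycle. We can therefore fix $\kappa_j\ne0$ such that $b_s=\sum_j\kappa_jb_{j,s}\ne0$ for all $s\in\Sigma$. Put
\[
N_j=\kappa_j\sqrt n\,e^{nc_j},\qquad G_n(z)=\sum_j\frac{N_j}{2\pi i}\int_{\Gamma_j}\frac{dt}{(z-t)F_n(t)}.
\]
Then $G_n\to G=\sum_sb_s/(z-s)$ uniformly away from the cycles.

We next choose a rational function $S$ with simple poles of residue $b_s$ at the points of $\Sigma$, no other pole except $\zeta_1$, and no zero in $\overline{D'}\cup\{|z|\ge1+3\eps\}\cup\{\infty\}$. Take
\[
S(z)=Q\Big(\frac1{z-\zeta_1}\Big)\prod_{s\in\Sigma}\frac{z-\zeta_1}{z-s}.
\]
The polynomial $Q$ must take finitely many prescribed nonzero values and have no zero in a given closed disk. The exponential of an interpolating polynomial has these properties. So does a long Taylor section of it, after a small Lagrange correction.

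Let $\chi_j$ be the winding number of $\Gamma_j$, and define
\begin{equation}\label{eq:Pn}
P_n=F_n\,(S-G+G_n)+\sum_jN_j\chi_j.
\end{equation}
As in Hermite's interpolation formula,
\[
F_n(z)G_n(z)+\sum_jN_j\chi_j(z)=\sum_j\frac{N_j}{2\pi i}\int_{\Gamma_j}\frac{F_n(z)-F_n(t)}{(z-t)F_n(t)}\,dt
\]
is a polynomial of degree less than $n$. The only possible pole of $S-G$ is $\zeta_1$, and $S(\infty)\ne0$. So $P_n$ is a polynomial of degree $n$ for large $n$. We check its three required properties.

On $|z|\ge1+3\eps$ we have $P_n/F_n\to S$ uniformly. Thus $P_n$ has no zero there.

Differentiating \eqref{eq:Pn} gives $P_n'/(nF_n)\to h'S$ uniformly near each point of $\partial D'$ off the cycles. The same holds near the other points of $\partial D'$, because a small local deformation of a cycle changes neither $P_n$ nor $G$. The functions $P_n'/(nF_n)$ and $h'S$ are holomorphic on $\overline{D'}$, so the convergence is uniform there. The simple zeros of $h'$ cancel exactly the poles of $S$, and $h'S$ has no zero in $\overline{D'}$. Thus $P_n'$ has none for large $n$.

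On $B_0$ we have $P_n=F_n(S+o(1))+N_0$. So $n^{-1}\log|P_n|$ is bounded above, and tends to $\max(U,c_0)$ wherever $U\ne c_0$. This limit is not harmonic. By Harnack's theorem, $P_n$ vanishes in $B_0$ for large $n$.

Now apply \eqref{eq:norm} and let $\eps\to0$.
\end{proof}

\begin{theorem}\label{lowerR}
There are $P_n\in\mathcal S_n(a)$ with $\liminf d(P_n,a)\ge R(a)$ and
\begin{equation}\label{eq:tame}
\min_{P_n'(\zeta)=0}|P_n(\zeta)|\ge e^{-o(n)}|P_n'(a)|.
\end{equation}
\end{theorem}

\begin{proof}
Take $r=R(a)$, the measure $\mu_0$ of Lemma \ref{cres}(c), and $c=U(a)$. The potential increases along rays outside $\D$, so $U>c$ for $|z|>1$. Reflection across $C_0$ gives $U(z)-c=c-U(1/\bar z)<0$ in the interior of $K$. Hence
\[
C_\alpha\subset E:=\{U\le c\}\subset\overline\D.
\]
By the minimum principle every valley meets $C_\alpha$. So $\{U<c+\eta\}$ is connected for each $\eta>0$, and $E$ is connected. Consequently $U-c$ is the Green function, with pole at infinity, of the simply connected complement of $E$. It has no saddle there. Also $a\in\partial E$.

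Let $F_n$ be monic of degree $n-1$, with zeros on $C_\alpha$ whose distribution tends to $\mu_0$. Fix $\eta>0$ and put
\[
P_n(z)=e^{n(c+\eta)}+\int_{a-r}^zF_n(t)\,dt.
\]
By \eqref{eq:desc}, $P_n\sim e^{n(c+\eta)}$ on compact subsets of $\{U<c+\eta\}$, and in particular at all critical points. Integration along Green lines gives $P_n\sim F_n/(nh')$ on compact subsets of $\{U>c+\eta\}$. By the argument principle, all $n$ zeros lie in $\{U<c+2\eta\}$.

As in the preceding proof, every point of the curve $U=c+\eta$ is a limit of zeros $a_n$ of $P_n$. For these, $|P_n'(a_n)|=e^{n(c+\eta+o(1))}$. When $\eta$ is small, the curve passes close to $a$ and $\{U<c+2\eta\}$ lies in a small neighborhood of $\overline\D$. Normalize as in \eqref{eq:norm}, and let $\eta\to0$ slowly with $n$.
\end{proof}

\begin{theorem}\label{smalllow}
For small $a$ we have $\rho(a)\ge1-a+ca/\log^2(1/a)$, with $c>0$ absolute.
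\end{theorem}

\begin{proof}
We work in the variable $\xi=(z-a)/r$. Put
\[
F(\xi)=\frac{1-\xi^2}{1-\xi+\xi^2}+\frac{\eta}{2\pi}\int_{\pi/2}^{3\pi/2}\frac{e^{it}+\xi}{e^{it}-\xi}\,dt\qquad(|\xi|<1).
\]
This function has positive real part and extends analytically across $\pm1$. On the unit circle, $\Re F=0$ near $1$ and $\Re F=\eta$ near $-1$. Also $F(1)=0$. The first term has derivative $(1-4\xi+\xi^2)/(1-\xi+\xi^2)^2$, so we can fix $\eta>0$ with $F'>0$ on $[-1,0]$. Then $f=F(\xi)$ is a conformal coordinate near this segment.

Let $T=(3/\eta)\log(1/a)$ and $\phi(\xi)=-\xi e^{-TF(\xi)}$. By Herglotz's theorem, there is a probability measure $\mu$ on the unit circle with $\int(1-\bar\zeta\xi)^{-1}d\mu(\zeta)=(1-\phi(\xi))^{-1}$. For this measure,
\[
h'(\xi)=\frac{e^{-TF(\xi)}}{1-\phi(\xi)}\quad(|\xi|<1),\qquad U(0)=0,\qquad U(\xi)=U(1/\bar\xi)+\log|\xi|.
\]
There is no saddle in $|\xi|<1$. On an arc $|\arg\xi|\le c_1/T$ we have $|\phi|=1$ and $\phi\ne1$, so this arc carries no mass.

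Put $f_0=F(0)$, and let $\Delta$ be the region given in the coordinate $f$ by
\[
\eta\le\Re f\le f_0+1/T,\qquad|\Im f|\le\pi/T.
\]
Let $A=d\xi/df$, which is positive for real $f$, and normalize $h(0)=0$. One integration by parts gives, on $\Delta$,
\[
Th=A(f_0)e^{-Tf_0}-A(\Re f)e^{-Tf}+O\big(T^{-1}(e^{-Tf_0}+|e^{-Tf}|)\big).
\]
For large $T$, it follows that $U>0$ on the two horizontal sides and on the side $\Re f=f_0+1/T$. Also $U=O(a^3)$ on $\Delta$. The fourth side lies on the unit circle.

The valley $\Omega$ of level $0$ adjacent to $\xi=0$ is therefore confined to $\Delta$ and its reflection in the unit circle. In the reflected part, $U<0$ forces $\log|\xi|=O(a^3)$. So each point of $\Omega$ satisfies either $|\xi|\le1/2$, or $\Re\xi<0$ and $|\xi|\le1+a^2$.

Take $r=1-a+c_2a/T^2$. For small $a$, the map $z=a+r\xi$ sends $\Omega$ into $\D$. If $c_2$ is small enough, it sends the support of $\mu$ into $\overline\D$, because $|a+re^{it}|^2=(a+r)^2-4ar\sin^2(t/2)$. Thus $r$ is admissible, with $W$ the image of $\Omega$.
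\end{proof}

\section{Main Result and Conclusion}

\begin{theorem}\label{main}
Let $0<a<1$. Let $\rho(a)$ be given by Definition \ref{def:adm}, and let $R(a)$ be the zero of \eqref{eq:J}.
\begin{enumerate}
\item[(i)] We have $\lim_{n\to\infty}r_n(a)=\rho(a)$, and $R(a)\le\rho(a)<1$.
\item[(ii)] If $a\ge0.99$, then $\lim_{n\to\infty}r_n(a)=R(a)$.
\item[(iii)] For every $a$, the largest value of $\limsup d(P_n,a)$ over sequences $P_n\in\mathcal S_n(a)$ satisfying \eqref{eq:tame} is $R(a)$.
\item[(iv)] There are absolute constants $c,C>0$ such that, for small $a$,
\[
\frac{ca}{\log^2(1/a)}\le\rho(a)-(1-a)\le\frac{Ca}{\log^2(1/a)}.
\]
In particular $\rho(a)>R(a)$ for small $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{lowerR}, $\liminf r_n(a)\ge R(a)>1-a$. So $\limsup r_n(a)$ is admissible by Theorem \ref{upper}. With Theorems \ref{lower} and \ref{nearone}, this proves (i) and (ii). Part (iii) follows from Theorems \ref{values} and \ref{lowerR}, since $J(a,r)<0$ for $r>R(a)$. Part (iv) follows from Theorems \ref{smallup} and \ref{smalllow} and Lemma \ref{cres}(d).
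\end{proof}

\begin{remark}
The function $J$ is analytic near $a=r=1$, where it vanishes. Differentiating there gives
\[
dJ=\tfrac{\sqrt3}2\,d\delta-\big(\tfrac34-\tfrac1{2\sqrt3}\big)d(\beta-\alpha)=\big(\tfrac{3\sqrt3}4-1\big)da-\tfrac{3\sqrt3}4\,dr.
\]
So $\rho$ has slope $1-4/(3\sqrt3)=0.2301\ldots$ at $a=1$. This is close to Miller's experimental constant $0.233$. The critical points in his tables \cite{Mi2} spread along an arc, as those of Theorem \ref{lowerR} do.
\end{remark}

\noindent{\bf Conclusion.}
In high degree the Sendov radius has at least two regimes. Near the circle it is given by \eqref{eq:J}. Near the origin it is larger, and nearly extremal polynomials must have exponentially small critical values. We have not located the transition, and the constant $0.99$ is not optimized. For $a<0.99$ our description of $\rho(a)$ is variational rather than a closed formula. We also leave open whether $r_n(a)\le\rho(a)$ for every $n$.

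\section{Proofs of lemmas}\label{proofs}

\begin{proof}[Proof of Lemma \ref{shore}]
Fix a point on the middle ray of each low sector at $s$. Any $z$ close to $s$ can be joined to one of these points within $\{U\le U(z)\}$: in the coordinate $w$, go downhill along a circle and then outward.

Take $z_j\to s$, with $z_j$ in a lake $\Omega_j\subset W$ of level $c_j$. Then $\liminf c_j\ge U(s)$, and along a subsequence all the $\Omega_j$ contain the same marked point. The valley of level $U(s)$ through this point is the union of the valleys of lower level through it. It therefore lies in $\bigcup\Omega_j\subset W$.

If a valley of level $U(s)$ contained two low sectors, there would be a Jordan curve through $s$ on which $U\le U(s)$ and which encloses part of a ridge. This contradicts the maximum principle.
\end{proof}

\begin{proof}[Proof of Lemma \ref{polar}]
Let $\tilde U=c$ on $\Omega$ and $\tilde U=U$ elsewhere. By the gluing theorem $\tilde U$ is subharmonic, and $\tilde U\ge c$ on $\overline\Omega$. Its Poisson integral in $\D$ is that of $U$, namely $H$. The maximum principle for $\tilde U-H$ gives (a).

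Put $q=1/(a-\zeta)$, so that $|q|\le1/r$ and $\int q\,d\mu=h'(a)$. By (a) and Jensen's inequality,
\[
1\le e^{2(H(t)-c)}\le\int|t+(1-at)q|^2d\mu\le t^2+\frac{2t(1-at)m+(1-at)^2}{r^2}.
\]
This is \eqref{eq:polar}, and $t=a$ gives the bound on $m$. In the same way,
\[
e^{2(U(z)-c)}\le1-2\Re\big((a-z)h'(a)\big)+|a-z|^2/r^2.
\]
So $U<c$ on the open disk with center $a-r^2\overline{h'(a)}$ and with $a$ on its boundary. Since $h'(a)\ne0$, only one valley of level $c$ is adjacent to $a$. Hence this disk lies in $\Omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{model}]
\emph{Step 1: choice of lakes.} Let $\mu,W$ be as in Definition \ref{def:adm}. Choose $D=D(a,r_1)$ with $r-\eps<r_1<r$, such that $\partial D$ contains no saddle and is not tangent to $\partial D(0,1+\eps)$. For $a$ and for each of the finitely many saddles in $D$, choose an adjacent lake by Lemma \ref{shore}. Call the distinct lakes obtained $\Omega_0,\dots,\Omega_\ell$, with $\Omega_0$ chosen for $a$, and call their levels $c_j$. They may be nested, but none contains $a$.

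Take $a'\in\partial\Omega_0$ close to $a$ and not a saddle. It lies in no other $\overline{\Omega_j}$. Indeed, $a'\in\overline{\Omega_j}$ implies $c_j\ge c_0$. Equality gives $\Omega_j=\Omega_0$, while $c_j>c_0$ gives $a\in\Omega_j$.

\emph{Step 2: the cycles.} Sweep $\mu$ onto the boundary of $G=D(0,1+\eps)\setminus\overline D$. Convolve the result with a smooth radial probability density that is positive on its small open disk of support. The new potential $U_1$ is smooth, $U_1\ge U$ everywhere, and $U_1>U$ on $\overline G$. Moreover $U_1=U$ near the closure of a disk $D'=D(a,r')$ with $r'>r-\eps$, which contains all the saddles in $D$.

Cover $\partial\Omega_j$ as follows.
\begin{itemize}
\item At a saddle $s\in D\cap\partial\Omega_j$, the lake contains exactly one low sector. Take a small open sector bounded by the two neighboring ridges.
\item At any other point of $D\cap\partial\Omega_j$, take a small disk on whose closure $U>c_j$ outside $\overline{\Omega_j}$.
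\item At a point of $\overline G\cap\partial\Omega_j$, take a small disk on whose closure $U_1>c_j$.
\end{itemize}
The closed disks are chosen to avoid the saddles in $D$. Finitely many of these sets cover $\partial\Omega_j$, apart from those saddles. Let $\Gamma_j$ be the oriented boundary of their union with $\Omega_j$. It follows two ridges near each saddle in $D\cap\partial\Omega_j$, and $U_1>c_j$ at all its other points. If the covering sets are small, (c) holds for a disk about $a'$.

\emph{Step 3: a model for multiple saddles.} For $k\ge2$ there is a polynomial $p(x)=x^k+\sum_{i\le k-2}t_ix^i$ with simple critical points and purely imaginary critical values, such that one component of $\{\Re p<0\}$ has all the critical points on its boundary.

To construct it, take $k$ copies of the plane, numbered from $0$. For $1\le l<k$, slit copies $0$ and $l$ along the horizontal ray going right from the point of ordinate $l$ on the imaginary axis, and glue them crosswise. The monodromy at infinity is a $k$-cycle. The compactified surface has genus zero by the Riemann--Hurwitz formula, so the projection is a polynomial. The required component is the left half-plane of copy $0$. An affine change of variable normalizes $p$ and makes this component asymptotic to any prescribed low sector of $x^k$.

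For each component of $\{\Re p<0\}$, push its boundary slightly uphill as in Step 2. Keep it passing through the critical points, along their ridges. On a large circle $|x|=M$, join its two ends within $\{\Re p>0\}$ to the two neighboring ridges of $x^k$. We call these the model paths.

\emph{Step 4: splitting the saddles.} Choose a closed disk $B$, with center $b$, that misses the cycles and on which the measure has positive density. If $\psi$ is a polynomial in $1/(z-b)$ without constant term, then outside $B$ the function $\Re\psi$ is the potential of a smooth signed measure of mass zero on $B$. Such a measure is obtained by differentiating a radial bump. We may thus add $\Re\psi$ to the potential for all small $\psi$ in a finite-dimensional space.

At each saddle $s$ write $h=h(s)+w_s^{k_s}$, and fix $N>\max k_s$. By Hermite interpolation choose such functions $\psi_{s,i}$, for $0\le i\le k_s-2$, equal to $w_s^i+O(w_s^N)$ at $s$ and vanishing to order $N$ at the other saddles. We unfold the saddles, in the manner of \cite{CFU}, by
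\[
h_\tau=h+\sum_{s,i}t_{s,i}\,\tau^{k_s-i}\psi_{s,i}.
\]
For $w_s=\tau x$ with $x$ bounded,
\[
\tau^{-k_s}(h_\tau-h(s))=x^{k_s}+\sum_it_{s,i}x^i+O(\tau).
\]
Start with the coefficients of Step 3, directing the distinguished component into the lake chosen for $s$. The Jacobian of the critical values with respect to the coefficients is a nonsingular Vandermonde matrix. By the implicit function theorem, for small $\tau>0$ we can adjust all the $t_{s,i}$ slightly so that the rescaled critical values remain purely imaginary. Then $s$ splits into $k_s-1$ simple saddles, all of height $U(s)$. By Hurwitz's theorem there are no other saddles in $\overline{D'}$.

In $|w_s|\le M\tau$, replace each pair of ridges by its model path, moved slightly so as to pass through the new saddles. On the remaining parts of the ridges, for $M$ large and $\tau$ small,
\[
\Re h_\tau-U(s)\ge\tfrac12|w_s|^{k_s}-O(\tau^2|w_s|^N)>0.
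\]
Elsewhere the strict inequalities persist. So (a), (b), (c) hold for a smooth measure.

\emph{Step 5: finite support.} Remove the mass in a thin neighborhood of the cycles. The density is bounded, so the potential changes uniformly little on bounded sets. By a small signed measure on $B$, restore the total mass and the values of $U$ and $h'$ on $\Sigma$.

Now divide the support into small cells. By Carath\'eodory's theorem, replace the mass in each cell by finitely many atoms in its closure, without changing these finitely many integrals. The potential changes arbitrarily little on the cycles and, together with its derivatives, on $\overline{D'}$. Properties (a), (b), (c) are preserved.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cres}]
In \eqref{eq:cross} we have
\[
|\varphi-\theta|\le\alpha,\qquad\beta\le\beta+\theta<\pi,\qquad\gamma<\gamma+\alpha-\varphi<2\pi-\gamma.
\]
The last inequality holds because $\alpha<2\delta$. Comparing the three moduli with those in $L(x,y)$ proves (a).

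Write $c_\theta=\cosh(\pi-\theta)u$, $x=e^t$ and $y=e^{t'}$. For $0<\theta<2\pi$ we have
\[
|x-ye^{i\theta}|=2\sqrt{xy}\,\Big|\cos\frac{\pi-\theta+i(t-t')}2\Big|.
\]
Hence \eqref{eq:cos} gives
\begin{equation}\label{eq:L}
L(x,y)=\int_0^\infty\frac{c_\beta\cos ut+c_\gamma\cos ut'-c_\alpha\cos u(t-t')-c_{2\gamma}}{u\sinh\pi u}\,du.
\end{equation}
The even densities defining $\nu$ and $\mu_0$ have Fourier transforms $c_\gamma/c_\alpha$ and $c_\beta/c_\alpha$. They decay exponentially, which justifies Fubini's theorem. Integration against either one turns the numerator in \eqref{eq:L} into $c_\beta c_\gamma/c_\alpha-c_{2\gamma}$. This proves (b) and the equality in (c). The potential of $\mu_0$ is continuous, since its density with respect to arc length is $O(d^{\lambda-1})$ at distance $d$ from an endpoint.

For $z=[e^t,\pi]$ the same computation applies, with $c_\beta$ and $c_\alpha$ in \eqref{eq:L} replaced by $\cosh\beta u$ and $\cosh\alpha u$. Since
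\[
c_\alpha\cosh\beta u-c_\beta\cosh\alpha u=\sinh\pi u\,\sinh(\beta-\alpha)u,
\]
we obtain $U(z)-U(a)=J(a,r)+b(z)$, where
\[
b(z)=\int_0^\infty\frac{\sinh(\beta-\alpha)u}{u\cosh\omega u}\cos ut\,du=\pi\int_0^{\beta-\alpha}p_B(t)\,dB>0.
\]
This completes (c).

If $r<r_1$, apply (a) and (b) for the radius $r$ to the measure $\mu_0$ for the radius $r_1$. With (c), this gives $J(a,r_1)<J(a,r)$. The mean of $U$ over the unit circle is zero and $U(a)=\log r$, so
\[
J(a,r)=-\log r-\frac1{2\pi}\int_{C_\pi}b(z)\,|dz|.
\]
Thus $J(a,1)<0$. As $r$ decreases to $\max(a,1-a)$, we have $\beta-\alpha\to0$, and $J$ becomes positive. So $R(a)$ exists and is less than $1$.

Finally, let $a$ be small and $r=R(a)$. Then $\beta\le\pi/2$, and $\sin\alpha=(a/r)\sin\beta$ gives $\alpha\le\beta/2$. On the part of $C_\pi$ where $|t|\le1$, whose length is comparable to $\beta$, the function $b$ is at least a constant times $\beta$. Hence $\beta^2=O(-\log r)=O(a)$, and \eqref{eq:rbeta} gives $R(a)=1-a+O(a^2)$.
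\end{proof}

\begin{proof}[Proof of Lemma \ref{tail}]
By \eqref{eq:angles} we have $4/3\le1/\lambda\le1.35$, and $\sigma=\cos2\lambda\delta$ lies in $[-0.04,0]$. By \eqref{eq:dens}, $\nu$ has density proportional to $x^{\lambda-1}\Phi(x^{2\lambda})$, where
\[
\Phi(v)=\frac{1+v}{1+2\sigma v+v^2}.
\]
For $x\le1/2$ we have $x^{2\lambda}\le0.4$. On $[0,0.4]$ the function $\Phi$ is increasing and lies between $1$ and $1.25$. So $N(x)=\nu(0,x)$ satisfies
\[
\lambda\le\frac{xN'(x)}{N(x)}\le1\qquad(0<x\le1/2).
\]

For $T\le1/2$ put $X=N^{-1}(N(T)Y)$, with $Y$ uniform on $(0,1)$. The law of $X$ is $\nu$ conditioned on $(0,T)$. As a function of $\log Y$, the variable $\log X$ has slope between $1$ and $1/\lambda$. Its geometric mean $\exp\mathbb E\log X$ therefore lies between $Te^{-1/\lambda}\ge T/4$ and $T/e$. By continuity we can choose $T$ so that this mean equals $g$. Then $T\ge eg$.

Both $X$ and $Y^{1/\lambda}/X$ are nondecreasing in $Y$. The inequalities of Chebyshev and Jensen give $\mathbb EY^{1/\lambda}\ge\mathbb EX\cdot e^{-1/\lambda}/g$. As $\cos\alpha\le0.51$, this yields
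\begin{equation}\label{eq:amgm}
\frac{\mathbb EX}g\le\frac{e^{1/\lambda}}{1+1/\lambda}<1.65<\frac{\cos(\alpha/2)}{\cos\alpha}.
\end{equation}

In \eqref{eq:cross} we now have $|\varphi-\alpha/2|\le\alpha/2$, and the last factor is largest at $\varphi=\alpha$. It is therefore enough to prove
\begin{align}
\mathbb E\log|X-e^{i\beta}|&\le\log|g-e^{i(\beta+\alpha/2)}|,\label{eq:t1}\\
\log|g-ye^{i\alpha/2}|&\le\mathbb E\log|X-ye^{i\alpha}|\qquad(y>0).\label{eq:t2}
\end{align}
Since $X\le1/2$ and $\mathbb EX\ge g$, the bounds \eqref{eq:angles} give
\[
\mathbb E|X-e^{i\beta}|^2\le1-0.48g,\qquad|g-e^{i(\beta+\alpha/2)}|^2\ge1-0.06g.
\]
So \eqref{eq:t1} follows from Jensen's inequality.

For \eqref{eq:t2}, put $v=2g\cos(\alpha/2)/y$. Suppose first that $v\le1$, and put $v'=2X\cos\alpha/y$. Then
\begin{align*}
y^{-2}|g-ye^{i\alpha/2}|^2&\le1-v+v^2/3\le e^{-v},\\
y^{-2}|X-ye^{i\alpha}|^2&\ge1-v'+v'^2/2\ge e^{-v'}.
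\end{align*}
By \eqref{eq:amgm}, $\mathbb Ev'\le v$, which gives \eqref{eq:t2}.

Suppose now that $v>1$. The left side of \eqref{eq:t2} is then at most $\log g=\mathbb E\log X$. Subtracting from the identity of Lemma \ref{cres}(b) its limit as $y\to0$ gives
\[
\int_0^\infty\log\Big|1-\frac yxe^{i\alpha}\Big|\,d\nu(x)=\log|1-ye^{i\gamma}|\ge0,
\]
because $\gamma>\pi/2$. For $x>T$ we have $y/x<2g/T<1\le2\cos\alpha$, so the integrand is negative. Its integral over $(0,T)$ is therefore nonnegative. Thus $\mathbb E\log|X-ye^{i\alpha}|\ge\mathbb E\log X$, and \eqref{eq:t2} holds in this case too.
\end{proof}

\begin{thebibliography}{CFU}

\bibitem[BF]{BF} L. Bouthat and S. Fallat, \emph{A proof of Borcea's quadratic variance conjecture}, arXiv:2610.12499.

\bibitem[BX]{BX} J. E. Brown and G. Xiang, \emph{Proof of the Sendov conjecture for polynomials of degree at most eight}, J. Math. Anal. Appl. \textbf{232} (1999), 272--292.

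\bibitem[CFU]{CFU} C. Chester, B. Friedman and F. Ursell, \emph{An extension of the method of steepest descents}, Proc. Cambridge Philos. Soc. \textbf{53} (1957), 599--611.

\bibitem[De]{De} J. D\'egot, \emph{Sendov conjecture for high degree polynomials}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1337--1349; arXiv:1106.4126.

\bibitem[Maz]{Maz} L. Mazur, computer-assisted proof of Sendov's conjecture, manuscript and Lean formalization, August 2026.

\bibitem[Mi1]{Mi1} M. J. Miller, \emph{A quadratic approximation to the Sendov radius near the unit circle}, Trans. Amer. Math. Soc. \textbf{357} (2005), 851--873.

\bibitem[Mi2]{Mi2} M. J. Miller, \emph{Seeking a quadratic refinement of Sendov's conjecture}, arXiv:2506.12951.

\bibitem[PA]{PA} \emph{A positive answer to Miller's quadratic refinement of Sendov's conjecture}, arXiv:2612.11434.

\bibitem[Ra]{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

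\bibitem[Sm]{Sm} S. Smale, \emph{The fundamental theorem of algebra and complexity theory}, Bull. Amer. Math. Soc. \textbf{4} (1981), 1--36.

\bibitem[Ta1]{Ta1} T. Tao, \emph{Sendov's conjecture for sufficiently-high-degree polynomials}, Acta Math. \textbf{229} (2022), 347--392.

\bibitem[Ta2]{Ta2} T. Tao, \emph{A digestion of the proof of Sendov's conjecture}, blog post, 12 August 2026.

\bibitem[To]{To} V. Totik, \emph{Distribution of critical points of polynomials}, Trans. Amer. Math. Soc. \textbf{372} (2019), 2407--2428.

\bibitem[Zh1]{Zh1} T. Zhang, \emph{Beyond Sendov's conjecture: the quadratic Tang--Zhang inequality}, arXiv:2609.19126.

\bibitem[Zh2]{Zh2} T. Zhang, \emph{Borcea's 2-variance conjecture}, arXiv:2610.02035.

\bibitem[Zh3]{Zh3} T. Zhang, \emph{A proof of Schmeisser's conjecture and its refinements}, arXiv:2611.19084.

\end{thebibliography}

\end{document}
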